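\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathcal P_2}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\WW}{\mathcal W_2}
\newcommand{\dd}{\mathrm d}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\Law}{\mathrm{Law}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}

\title{A short proof of Nesterov acceleration\\
for displacement-convex free energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Monmarch\'e proved that the Vlasov-Fokker-Planck equation with a
displacement-convex energy relaxes at a rate of the order of the square root
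of the Polyak-\L ojasiewicz constant of the free energy. We give a short,
self-contained proof of this theorem, with better constants. We keep Lu's
Wasserstein corrector but never differentiate it. Its increment along free
transport is bounded by an inequality which holds for any time step and comes
from a weighted $L^2$ estimate for the heat equation. No particle system,
hypoelliptic estimate or derivative of a transport map is needed.
\end{abstract}

\section{Introduction and result}

\paragraph{The heavy ball.}
Let $f\in\mathcal C^1(\R^d)$ be convex, with $f(x_*)=0$ and
$f(x)\geqslant\frac\lambda2|x-x_*|^2$. Gradient descent then converges at a
rate of order $\lambda$. The damped dynamics $\dot x=v$,
$\dot v=-\na f(x)-\gamma v$, with $\gamma$ of order $\sqrt\lambda$, converges
at a rate of order $\sqrt\lambda$. This is the continuous-time form of the
acceleration of Polyak and Nesterov \cite{Polyak,Nesterov}. To see it, set
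\[
K=\tfrac12|v|^2,\qquad F=f(x)+K,\qquad W=\tfrac12|x-x_*|^2,\qquad
C=v\cdot(x-x_*).
\]
These quantities satisfy
\begin{equation}\label{eq:ball}
\dot F=-2\gamma K,\qquad \dot C\leqslant 3K-F-\gamma C,\qquad
|C|\leqslant2\sqrt{KW},
\end{equation}
and it follows that $F+\eps C$ decays exponentially for a suitable $\eps$ of
order $\sqrt\lambda$. We shall run the same argument, with the same constants,
on the space of probability measures.

\paragraph{Free energies.}
Let $\PP(\R^d)$ be the set of probability measures with a finite second
moment, endowed with the Wasserstein distance $\WW$. Let
$\HH(\rho)=\int\rho\ln\rho$, with $\HH(\rho)=+\infty$ if $\rho$ has no density.
Given an energy $\EE:\PP(\R^d)\to(-\infty,\infty]$, the function to be
minimized is $\FF=\EE+\HH$.

\begin{assumption}\label{ass:convex}
The energy $\EE$ is displacement-convex, i.e.\ convex along $\WW$-geodesics.
There are $\rho_*\in\PP(\R^d)$ and $\lambda_*>0$ such that $\FF(\rho_*)=0$ and
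\begin{equation}\label{eq:PL}
\forall\rho\in\PP(\R^d),\qquad
\frac{\lambda_*}2\,\WW^2(\rho,\rho_*)\leqslant\FF(\rho).
\end{equation}
\end{assumption}

The best constant in \eqref{eq:PL} is called the Polyak-\L ojasiewicz (PL)
constant in \cite{M}. Up to a universal factor, it is the convergence rate of
the Wasserstein gradient flow of $\FF$.

\paragraph{The kinetic equation.}
Write $D\EE$ for the intrinsic derivative of $\EE$ and fix $\gamma>0$. The
Vlasov-Fokker-Planck equation
\begin{equation}\label{eq:VFP}
\partial_t\nu_t+v\cdot\na_x\nu_t-D\EE(\rho_t,x)\cdot\na_v\nu_t
=\gamma\na_v\cdot(v\nu_t+\na_v\nu_t),
\end{equation}
where $\rho_t$ is the position marginal of $\nu_t$, describes the law of
\begin{equation}\label{eq:SDE}
\dd X_t=V_t\,\dd t,\qquad
\dd V_t=-D\EE(\rho_t,X_t)\,\dd t-\gamma V_t\,\dd t+\sqrt{2\gamma}\,\dd B_t,
\qquad \rho_t=\Law(X_t).
\end{equation}
For $\nu\in\PP(\R^{2d})$ with position marginal $\rho$, the kinetic free energy
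is
\[
\FF_k(\nu)=\EE(\rho)+\HH(\nu)+\frac12\int|v|^2\,\dd\nu+\frac d2\ln(2\pi).
\]
It is non-negative and vanishes at $\nu_*=\rho_*\otimes\kappa$, where $\kappa$
is the standard Gaussian law on $\R^d$.

\paragraph{Main result and strategy.}
The meaning of \eqref{eq:VFP} for a non-smooth energy is specified in
Assumption~\ref{ass:approx} below. That assumption follows from the regularity
conditions of \cite{M}, and it holds whenever $\EE$ is displacement-convex with
a Lipschitz derivative $D\EE$.

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{ass:convex} and~\ref{ass:approx} hold, let
$\gamma=\Gamma\sqrt{\lambda_*}$ with $\Gamma>0$, and let
\begin{equation}\label{eq:theta}
0<\theta\leqslant\frac{2\Gamma}{3+2\Gamma^2}.
\end{equation}
Then every solution of \eqref{eq:VFP} with $\nu_0\in\PP(\R^{2d})$ satisfies
\begin{equation}\label{eq:main}
\forall t\geqslant0,\qquad
\FF_k(\nu_t)\leqslant\frac{1+\theta}{1-\theta}
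\exp\Big(-\frac{\theta\sqrt{\lambda_*}}2\,t\Big)\FF_k(\nu_0).
\end{equation}
\end{theorem}

This contains Monmarch\'e's theorem \cite[Theorem~1]{M}, which gives the same
prefactor and the smaller rate $\frac{\theta\sqrt{\lambda_*}}{2(1+\theta)}$ for
$\theta\leqslant\min\{\frac\Gamma{12},\frac1{4\Gamma}\}$. Indeed, such a
$\theta$ satisfies $\theta(3+2\Gamma^2)\leqslant\frac\Gamma4+\frac\Gamma2$,
hence \eqref{eq:theta}.

In the analogue of \eqref{eq:ball}, $K$ is the entropy of the velocity given
the position, $W$ is half the squared Wasserstein distance to $\rho_*$, and $C$
is the corrector introduced by Lu \cite{Lu}. We split the dynamics into a
change of velocity and a free flight $x\mapsto x+hv$. The first does not move
the position marginal, so its effect on $C$ is explicit. The whole difficulty
lies in the free flight, during which the optimal transport map changes. It is
resolved by the inequality
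\begin{equation}\label{eq:intro}
W(\mu)\leqslant W(\rho)+hC(\nu)+h^2K(\nu)
+\frac{h^2}2\big(\HH(\rho_*)-\HH(\mu)\big),
\end{equation}
where $(X,V)\sim\nu$, $X\sim\rho$ and $X+hV\sim\mu$. It holds for every real
$h$ and every $\nu$ with finite entropy (Lemma~\ref{lem:key}). Writing it once
forward and once backward in time, and adding, bounds the increment of $C$.
What remains is the computation for the heavy ball, in discrete time, and a
passage to the limit by lower semi-continuity.

\paragraph{Previous works.}
For linear energies $\EE(\rho)=\int U\dd\rho$ with $U$ convex, the square-root
rate was obtained in $L^2$ by Cao, Lu and Wang \cite{CLW} and in entropy by Lu
\cite{Lu}. The Lyapunov function $F+\eps C$ and the bound on $|C|$ used here
are Lu's. His proof rests on a second variation formula for $\WW^2$ (see
\cite{CCT} for an earlier one, for damped Euler equations), on an estimate
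involving the distributional Hessian of the Brenier potential, and on
hypoelliptic regularity. The proof in \cite{M}, which is the only one we know
for non-linear energies, applies Lu's differential inequality to $N$
interacting particles. It concludes with propagation of chaos, an approximate
Talagrand inequality and two further approximations.

The linear case has since been revisited in \cite{LiLu1,LiLu2,MW,BN}, among
others. Two lines of work are close to ours. Li and Lu \cite{LiLu2} prove the
second relation of \eqref{eq:ball} for the linear equation, with the constant
$3$ and an arbitrary comparison measure in place of $\rho_*$. They use the
second variation formula, the Jacobian of the transport map and a smoothing
procedure. Bou-Rabee \cite{BR1,BR2} proves accelerated entropy estimates for
splitting schemes by treating free flights and velocity updates separately.
Along a free flight, he bounds the conditional velocity entropy in \cite{BR1},
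and in \cite{BR2} the second variation of $\WW^2$, by regularizing and
following the flow of the mean velocity.

The mechanism behind \eqref{eq:intro} is also known, in another context. It is
the lower bound of the entropic (Schr\"odinger) transport cost by the quadratic
cost plus half an entropy difference, see \cite{DLR},
\cite[Theorem~2.2]{EMR} and \cite{GLR}. We prove what we need directly. To do
so we combine the weighted $L^2$ estimate for the heat equation, known as
Davies' method or the integral maximum principle \cite{Davies,Grigoryan}, with
the Hopf-Lax form of Kantorovich duality, as used in \cite{BoGL}. Our
contribution is the observation that this bound, applied to a free flight,
replaces the second-order analysis of optimal transport, and that the
non-linear equation can then be treated directly.

\section{Proofs}

\subsection{Settings, definitions and notations}

We identify a measure with its density, write $\|\cdot\|$ for the $L^2$ norm of
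a random vector and $\HH(\cdot|\cdot)$ for the relative entropy. Convergence of
measures is always meant for $\WW$.

\paragraph{Energies.}
We call $\EE$ \emph{regular} if it is real-valued and has a linear derivative
$\frac{\delta\EE}{\delta m}$, meaning that
\begin{equation}\label{eq:flat}
\EE(\mu_1)-\EE(\mu_0)=\int_0^1\!\!\int\frac{\delta\EE}{\delta m}(\mu_s,x)\,
(\mu_1-\mu_0)(\dd x)\,\dd s,\qquad \mu_s=(1-s)\mu_0+s\mu_1,
\end{equation}
whose gradient $D\EE=\na_x\frac{\delta\EE}{\delta m}$ satisfies, for some
$\ell>0$,
\[
|D\EE(\mu,x)-D\EE(\mu',x')|\leqslant\ell\,\big(|x-x'|+\WW(\mu,\mu')\big).
\]
In this case \eqref{eq:SDE} has Lipschitz coefficients. It has a unique
square-integrable solution \cite[Theorem~4.21]{CD}, whose law is the solution
of \eqref{eq:VFP}.

If $X\sim\mu_0$ and $Y\sim\mu_1$, the right-hand side of \eqref{eq:flat} is the
average over $(r,s)\in[0,1]^2$ of $\E[D\EE(\mu_s,X+r(Y-X))\cdot(Y-X)]$. Since
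$\WW(\mu_s,\mu_0)\leqslant\|Y-X\|$, we get
\begin{equation}\label{eq:taylor}
\big|\EE(\mu_1)-\EE(\mu_0)-\E[D\EE(\mu_0,X)\cdot(Y-X)]\big|
\leqslant2\ell\,\|Y-X\|^2.
\end{equation}
In particular, $\EE$ is continuous, and bounded on sets with bounded second
moments. If moreover $\EE$ is displacement-convex and $(X,Y)$ is an optimal
coupling, the convex function $s\mapsto\EE(\Law(X+s(Y-X)))$ lies above its
tangent at $0$, so that
\begin{equation}\label{eq:tangent}
\E[D\EE(\mu_0,X)\cdot(X-Y)]\geqslant\EE(\mu_0)-\EE(\mu_1).
\end{equation}

\begin{assumption}\label{ass:approx}
There are regular displacement-convex energies $(\EE_n)_{n\geqslant1}$ with the
following properties.
\begin{enumerate}
\item If $\mu^n\to\mu$, then $\liminf\EE_n(\mu^n)\geqslant\EE(\mu)$.
\item For each $\nu_0\in\PP(\R^{2d})$ there are $\nu_0^n\to\nu_0$ such that
$\EE_n(\rho_0^n)+\HH(\nu_0^n)\to\EE(\rho_0)+\HH(\nu_0)$, and such that the
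solutions $\nu_t^n$ of \eqref{eq:VFP} with energy $\EE_n$ and initial condition
$\nu_0^n$ converge, for every $t\geqslant0$, to some $\nu_t$.
\end{enumerate}
Any such limit $(\nu_t)_{t\geqslant0}$ is called a solution of \eqref{eq:VFP}
for the energy $\EE$.
\end{assumption}

This is implied by \cite[Assumption~3]{M}. The approximating energies there are
regular, because $D\EE_n$ is Lipschitz in space and $D^2\EE_n$ is bounded, and
our first item is half of the $\Gamma$-convergence required there. For a
regular displacement-convex $\EE$, one takes $\EE_n=\EE$.

\paragraph{Classical facts.}
We shall use the following textbook results.
\begin{enumerate}
\item[(a)] \emph{Entropy.} The entropy $\HH$ is lower semi-continuous, bounded
below on sets with bounded second moments, and invariant under
volume-preserving bijections. If $p$ is a probability density with respect to a
measure $m$, and $g\geqslant0$ satisfies $\int g\,\dd m\leqslant1$, then
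$\int p\ln g\,\dd m\leqslant\int p\ln p\,\dd m$ (Gibbs' inequality).
\item[(b)] \emph{Ornstein-Uhlenbeck contraction} \cite[Chapter~5]{BGL}. If
$G\sim\kappa$ is independent of $V$ and $\alpha\in(0,1)$, then
$\HH(\Law(\alpha V+\sqrt{1-\alpha^2}\,G)|\kappa)
\leqslant\alpha^2\HH(\Law(V)|\kappa)$.
\item[(c)] \emph{Brenier's theorem} \cite[Theorem~2.12]{Villani}. If
$\rho,\sigma\in\PP(\R^d)$ and $\rho$ has a density, the optimal coupling of
$\rho$ and $\sigma$ is unique and of the form $(X,T(X))$.
\item[(d)] \emph{Hopf-Lax formula and duality} \cite[Section~3.3]{Evans},
\cite[Theorem~1.3]{Villani}. For $\psi$ bounded and Lipschitz, let
$Q_0\psi=\psi$ and $Q_s\psi(y)=\inf_z\{\psi(z)+\frac1{2s}|y-z|^2\}$. This
function is bounded and Lipschitz in $(s,y)$, and
$\partial_sQ_s\psi=-\frac12|\na Q_s\psi|^2$ almost everywhere. Moreover,
\[
\frac12\WW^2(\mu,\sigma)
=\sup_\psi\Big(\int Q_1\psi\,\dd\sigma-\int\psi\,\dd\mu\Big).
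\]
\end{enumerate}

\subsection{Free transport}

Fix $\sigma\in\PP(\R^d)$ with finite entropy. Let $(X,V)\sim\nu\in\PP(\R^{2d})$
have finite entropy, let $\rho$ be the law of $X$, and let $T$ be the optimal
map from $\rho$ to $\sigma$. Define
\[
K(\nu)=\HH(\nu|\rho\otimes\kappa),\qquad
W(\rho)=\frac12\WW^2(\rho,\sigma),\qquad
C(\nu)=\E\big[V\cdot(X-T(X))\big].
\]
Thus $K(\nu)$ is the mean relative entropy, with respect to $\kappa$, of the
law of $V$ given $X$. The chain rule reads
\begin{equation}\label{eq:chain}
\HH(\rho)+K(\nu)=\HH(\nu)+\frac12\|V\|^2+\frac d2\ln(2\pi).
\end{equation}
Hence $\HH(\rho)$ and $K(\nu)$ are finite, and $\FF_k(\nu)=\FF(\rho)+K(\nu)$.
The right-hand side of \eqref{eq:chain} is unchanged when $(X,V)$ is replaced
by $(X+hV,V)$.

\begin{lemma}\label{lem:key}
We have $|C(\nu)|\leqslant2\sqrt{K(\nu)W(\rho)}$. Moreover, for every $h\neq0$,
the law $\mu$ of $X+hV$ has finite entropy and
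\begin{equation}\label{eq:key}
W(\mu)\leqslant W(\rho)+hC(\nu)+h^2K(\nu)
+\frac{h^2}2\big(\HH(\sigma)-\HH(\mu)\big).
\end{equation}
\end{lemma}

\begin{proof}
Write $\xi(x)=x-T(x)$. For $a\in\R$, the function
$g_a(x,v)=\exp(a\,\xi(x)\cdot v-\frac{a^2}2|\xi(x)|^2)$ is, for each $x$, the
density with respect to $\kappa$ of the Gaussian law $\mathcal N(a\xi(x),I)$.
Gibbs' inequality with $m=\rho\otimes\kappa$ gives
$aC(\nu)-a^2W(\rho)\leqslant K(\nu)$ for all $a$, which is the first claim.

The entropy of $\mu$ is finite by the invariance of \eqref{eq:chain}. Let
$\psi$ be bounded and Lipschitz, let $G\sim\kappa$, and for $s\in[0,1]$ set
\[
w_s=e^{Q_s\psi/h^2},\qquad u_0=\frac{\sqrt\mu}{w_0},\qquad
u_s(y)=\E\,u_0(y+h\sqrt s\,G).
\]
Then $\partial_su=\frac{h^2}2\Delta u$, and
$\partial_s(w^2)=-h^2|\na w|^2$ almost everywhere by (d). Since $u_0\in L^2$,
the curve $s\mapsto u_s$ is continuous from $[0,1]$ to $L^2$ and smooth from
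$(0,1]$ to $H^2$. Also, $w$ is bounded and Lipschitz. So
$s\mapsto\int u_s^2w_s^2$ is continuous on $[0,1]$ and locally Lipschitz on
$(0,1]$. Integrating by parts, for almost every $s$,
\[
\frac{\dd}{\dd s}\int u^2w^2
=h^2\int\big(w^2u\,\Delta u-u^2|\na w|^2\big)
=-h^2\int|\na(uw)|^2\leqslant0.
\]
Therefore $\int u_1^2w_1^2\leqslant\int\mu=1$. The function $\ln u_1$ is
$\sigma$-integrable, because
$c\,e^{-|y|^2/h^2}\leqslant u_1(y)\leqslant1/c$ for some $c>0$. Gibbs'
inequality for $g=u_1^2w_1^2$, and the definition of $u_0$, give
\begin{equation}\label{eq:gibbs1}
\int\ln u_1\,\dd\sigma\leqslant\frac12\HH(\sigma)
-\frac1{h^2}\int Q_1\psi\,\dd\sigma,\qquad
\int\ln u_0\,\dd\mu=\frac12\HH(\mu)-\frac1{h^2}\int\psi\,\dd\mu.
\end{equation}

Now consider
\[
g(x,v)=\frac{u_0(x+hv)}{u_1(T(x))}\,g_{-1/h}(x,v).
\]
If $v$ has law $\mathcal N(-\xi(x)/h,I)$, then $x+hv$ has the law of $T(x)+hG$.
Thus $\int g(x,v)\kappa(\dd v)=1$ for $\rho$-almost every $x$. As
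$T(X)\sim\sigma$, Gibbs' inequality with $m=\rho\otimes\kappa$ yields
\begin{equation}\label{eq:gibbs2}
\int\ln u_0\,\dd\mu-\int\ln u_1\,\dd\sigma
-\frac{C(\nu)}h-\frac{W(\rho)}{h^2}\leqslant K(\nu).
\end{equation}
Insert \eqref{eq:gibbs1} in \eqref{eq:gibbs2}, multiply by $h^2$, and take the
supremum over $\psi$. By (d), this is \eqref{eq:key}.
\end{proof}

\subsection{The splitting scheme}

In this subsection, $\EE$ is any regular displacement-convex energy, and
$\sigma$ and $\nu_0$ have finite entropy. Fix $t>0$. For a large integer $N$,
let $h=t/N$, $\alpha=1-\gamma h\in(0,1)$ and $G_j=(B_{(j+1)h}-B_{jh})/\sqrt h$.
Starting from $(\hat X_0,\hat V_0)=(X_0,V_0)\sim\nu_0$, define
\begin{equation}\label{eq:scheme}
\hat X_{j+1}=\hat X_j+h\hat V_j,\qquad
\hat V_{j+1}=\alpha\hat V_j+\sqrt{1-\alpha^2}\,G_j-hb_j,
\end{equation}
where $b_j=D\EE(\hat\rho_{j+1},\hat X_{j+1})$, and $\hat\rho_j$ and $\hat\nu_j$
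are the laws of $\hat X_j$ and $(\hat X_j,\hat V_j)$. Constants in $O(\cdot)$
may depend on all the data, but not on $N$ nor on $j\leqslant N$.

The convergence of the scheme is standard. The solution of \eqref{eq:SDE} is
$\frac12$-H\"older from $[0,t]$ to $L^2$, and
$\sqrt{1-\alpha^2}=\sqrt{2\gamma h}+O(h^{3/2})$. So $(X_{jh},V_{jh})$ satisfies
\eqref{eq:scheme} up to remainders of $L^2$ norm $O(h^{3/2})$. One step of
\eqref{eq:scheme} is $(1+O(h))$-Lipschitz in $L^2$, and the discrete Gr\"onwall
lemma gives
\begin{equation}\label{eq:conv}
\max_{j\leqslant N}\WW(\hat\nu_j,\nu_{jh})=O(\sqrt h).
\end{equation}
In particular, $\|\hat X_j\|$, $\|\hat V_j\|$, $\|b_j\|$ and $\EE(\hat\rho_j)$
are $O(1)$.

The next statement does not assume a PL inequality. It involves instead the
amount $\delta$ by which such an inequality fails along the scheme.

\begin{proposition}\label{prop:scheme}
Let $\lambda>0$, $\gamma=\Gamma\sqrt\lambda$, let $\theta$ satisfy
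\eqref{eq:theta}, and set
\[
\delta=\max_{0\leqslant j\leqslant N}
\Big(\frac\lambda2\WW^2(\hat\rho_j,\sigma)-\FF(\hat\rho_j)+\FF(\sigma)\Big)_+.
\]
Then
\begin{equation}\label{eq:prop}
(1-\theta)\big(\FF_k(\hat\nu_N)-\FF(\sigma)\big)\leqslant
(1+\theta)e^{-\theta\sqrt\lambda\,t/2}\big(\FF_k(\nu_0)-\FF(\sigma)\big)
+2\delta+O(h).
\end{equation}
\end{proposition}

\begin{proof}
Let $F_j=\FF_k(\hat\nu_j)-\FF(\sigma)$, $H_j=\HH(\hat\rho_j)$,
$W_j=W(\hat\rho_j)$, $K_j=K(\hat\nu_j)$ and $C_j=C(\hat\nu_j)$. Let
$\tilde K_j$ and $\tilde C_j$ be the values of $K$ and $C$ just after the free
flight, that is, at the law of $(\hat X_{j+1},\hat V_j)$. By \eqref{eq:chain},
\begin{equation}\label{eq:inv}
H_j+K_j=H_{j+1}+\tilde K_j.
\end{equation}

\emph{The free energy.} Apply (b) conditionally on $\hat X_{j+1}$. Then
subtract $hb_j$ from the velocity. As $b_j$ is a function of the position, this
preserves volume, and only changes the term $\frac12\|V\|^2$ in
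\eqref{eq:chain}. We obtain
\begin{equation}\label{eq:K}
K_{j+1}\leqslant\alpha^2\tilde K_j-\alpha h\,\E[b_j\cdot\hat V_j]
+\frac{h^2}2\|b_j\|^2.
\end{equation}
By induction, all the entropies are finite. By \eqref{eq:taylor},
$\EE(\hat\rho_{j+1})-\EE(\hat\rho_j)=h\,\E[b_j\cdot\hat V_j]+O(h^2)$. Together
with \eqref{eq:inv} and \eqref{eq:K}, this gives
\[
F_{j+1}-F_j=\EE(\hat\rho_{j+1})-\EE(\hat\rho_j)+K_{j+1}-\tilde K_j
\leqslant-(1-\alpha^2)\tilde K_j+O(h^2).
\]
So $F_j\leqslant F_0+O(h)$, and both sides of \eqref{eq:inv} are bounded above.
Since $H_j$ is bounded below and $K_j,\tilde K_j\geqslant0$, the quantities
$F_j,H_j,K_j,\tilde K_j$ are $O(1)$, and so are $W_j$ and $C_j$. Hence
\begin{equation}\label{eq:F}
F_{j+1}\leqslant F_j-2\gamma h\tilde K_j+O(h^2),\qquad
K_{j+1}\leqslant\tilde K_j+O(h).
\end{equation}

\emph{The corrector.} Apply \eqref{eq:key} to $(\hat X_j,\hat V_j)$ with step
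$h$, and to $(\hat X_{j+1},\hat V_j)$ with step $-h$:
\begin{align*}
W_{j+1}&\leqslant W_j+hC_j+h^2K_j
+\tfrac{h^2}2\big(\HH(\sigma)-H_{j+1}\big),\\
W_j&\leqslant W_{j+1}-h\tilde C_j+h^2\tilde K_j
+\tfrac{h^2}2\big(\HH(\sigma)-H_j\big).
\end{align*}
The distances cancel in the sum. Using \eqref{eq:inv}, we are left with
\[
\tilde C_j\leqslant C_j
+h\Big[\tfrac32(K_j+\tilde K_j)-(H_j+K_j)+\HH(\sigma)\Big].
\]
The velocity update does not change the optimal map $T$ from $\hat\rho_{j+1}$
to $\sigma$, and $G_j$ is centered and independent of $\hat X_{j+1}$. Thus, by
\eqref{eq:tangent},
\[
C_{j+1}=\alpha\tilde C_j
-h\,\E\big[b_j\cdot(\hat X_{j+1}-T(\hat X_{j+1}))\big]
\leqslant\alpha\tilde C_j-h\big(\EE(\hat\rho_{j+1})-\EE(\sigma)\big).
\]
Since $\EE(\hat\rho_{j+1})=\EE(\hat\rho_j)+O(h)$, the last two displays give
\begin{equation}\label{eq:C}
C_{j+1}\leqslant C_j+h\Big[\tfrac32(K_j+\tilde K_j)-F_j-\gamma C_j\Big]+O(h^2).
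\end{equation}

\emph{The Lyapunov function.} Let $\eps=\theta\sqrt\lambda$. By
\eqref{eq:theta}, $\eps\leqslant\frac23\gamma$ and $\theta<\frac12$. Set
\[
L_j=F_j+\eps C_j+\big(2\gamma-\tfrac32\eps\big)hK_j.
\]
The last term, which is non-negative and $O(h)$, is there to cancel
$\tilde K_j$. Indeed, by \eqref{eq:F} and \eqref{eq:C},
\[
L_{j+1}-\Big(1-\frac{\eps h}2\Big)L_j\leqslant
h\Big[-(2\gamma-3\eps)K_j-\frac\eps2F_j
-\eps\Big(\gamma-\frac\eps2\Big)C_j\Big]+O(h^2).
\]
The definition of $\delta$ gives $\lambda W_j+K_j\leqslant F_j+\delta$. The
bound $|C_j|\leqslant2\sqrt{K_jW_j}$ of Lemma~\ref{lem:key} and Young's
inequality give
\begin{equation}\label{eq:young}
\gamma|C_j|\leqslant2\Gamma^2K_j+\frac\lambda2W_j,\qquad
\eps|C_j|\leqslant\theta(K_j+\lambda W_j)\leqslant\theta(F_j+\delta).
\end{equation}
By the first of these inequalities, the bracket above is at most
\[
-\sqrt\lambda\,\big(2\Gamma-\theta(3+2\Gamma^2)\big)K_j
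+\frac\eps2(\lambda W_j-F_j)\leqslant\frac\eps2\,\delta.
\]
Therefore $L_{j+1}-\delta\leqslant(1-\frac{\eps h}2)(L_j-\delta)+O(h^2)$, and
$L_N\leqslant e^{-\eps t/2}L_0+\delta+O(h)$. By the second inequality of
\eqref{eq:young},
\[
L_N\geqslant(1-\theta)F_N-\theta\delta,\qquad
L_0\leqslant(1+\theta)F_0+\theta\delta+O(h).
\]
Since $1+2\theta\leqslant2$, this proves \eqref{eq:prop}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We may assume that $t>0$ and $\FF_k(\nu_0)<\infty$.

\paragraph{Step 1: regular energies.}
Suppose that $\EE$ is regular and that $\nu_t$ is the law of the solution of
\eqref{eq:SDE}. Apply Proposition~\ref{prop:scheme} with $\sigma=\rho_*$ and
$\lambda=\lambda_*$, so that $\delta=0$ by \eqref{eq:PL}. As $N\to\infty$,
$\hat\nu_N\to\nu_t$ by \eqref{eq:conv}, and \eqref{eq:main} follows from the
lower semi-continuity of $\FF_k$.

\paragraph{Step 2: the approximating sequence.}
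In the general case, let $\EE_n$ and $\nu_s^n$ be as in
Assumption~\ref{ass:approx}, and let $\FF^n$ and $\FF_k^n$ be the corresponding
free energies. Then $\FF_k^n(\nu_0^n)\to\FF_k(\nu_0)$. By the first item of the
assumption and (a),
\begin{equation}\label{eq:liminf}
\mu^n\to\mu\quad\Longrightarrow\quad\liminf\FF^n(\mu^n)\geqslant\FF(\mu),
\end{equation}
and the same holds for $\FF_k^n$ and $\FF_k$.

The second item, applied to $\nu_*$, provides $\nu_*^n\to\nu_*$ with
$\FF_k^n(\nu_*^n)\to0$. The position marginals $\sigma_n$ of $\nu_*^n$ satisfy
$\FF^n(\sigma_n)\leqslant\FF_k^n(\nu_*^n)$. In view of \eqref{eq:liminf},
\begin{equation}\label{eq:sigma}
\sigma_n\to\rho_*,\qquad\FF^n(\sigma_n)\to0.
\end{equation}
In particular, $\sigma_n$ and $\nu_0^n$ have finite entropy for large $n$.

Next, let $(X^n,V^n)$ solve \eqref{eq:SDE} for $\EE_n$, starting from
$\nu_0^n$, and let $e_n(s)=\EE_n(\rho_s^n)+\frac12\|V_s^n\|^2$. By
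\eqref{eq:taylor} and It\^o's formula, $e_n'(s)=\gamma(d-\|V_s^n\|^2)$. The
sequence $e_n(0)$ is bounded above, since $\FF_k^n(\nu_0^n)$ converges and
$\HH(\nu_0^n)$ is bounded below. The sequence $e_n(t)$ is bounded below, by the
first item of the assumption. Thus
$\int_0^t\|V_s^n\|^2\dd s\leqslant M^2$ for some $M$ independent of $n$. As
$\dd X_s^n=V_s^n\dd s$, we deduce that
\begin{equation}\label{eq:holder}
\forall s,s'\in[0,t],\qquad
\WW(\rho_s^n,\rho_{s'}^n)\leqslant M\sqrt{|s-s'|}.
\end{equation}

\paragraph{Step 3: conclusion.}
Apply Proposition~\ref{prop:scheme} to $\EE_n$, $\nu_0^n$ and $\sigma_n$, with
$\lambda=\lambda_*$. Choose the number of steps $N_n$ so large that the error
terms $O(\sqrt h)$ in \eqref{eq:conv} and $O(h)$ in \eqref{eq:prop} are at most
$1/n$. Write $\hat\nu_j^n$, $\hat\rho_j^n$ and $\delta_n$ for the corresponding
objects, and let $j_n$ attain the maximum defining $\delta_n$.

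Any subsequence has a further subsequence along which $j_nt/N_n$ converges to
some $s\in[0,t]$. Along it, $\hat\rho_{j_n}^n\to\rho_s$ by \eqref{eq:conv} and
\eqref{eq:holder}. So, by \eqref{eq:liminf}, \eqref{eq:sigma} and
\eqref{eq:PL},
\[
\limsup\delta_n\leqslant
\Big(\frac{\lambda_*}2\WW^2(\rho_s,\rho_*)-\FF(\rho_s)\Big)_+=0.
\]
This shows that $\delta_n\to0$. Finally $\hat\nu_{N_n}^n\to\nu_t$, and letting
$n\to\infty$ in \eqref{eq:prop} gives
\[
(1-\theta)\FF_k(\nu_t)\leqslant(1-\theta)\liminf\FF_k^n(\hat\nu_{N_n}^n)
\leqslant(1+\theta)e^{-\theta\sqrt{\lambda_*}\,t/2}\FF_k(\nu_0),
\]
which is \eqref{eq:main}.\qed

\begin{thebibliography}{99}

\bibitem{BGL}
D.~Bakry, I.~Gentil and M.~Ledoux.
\emph{Analysis and Geometry of Markov Diffusion Operators}. Springer, 2014.

\bibitem{BoGL}
S.~G. Bobkov, I.~Gentil and M.~Ledoux.
Hypercontractivity of Hamilton-Jacobi equations.
\emph{J. Math. Pures Appl.}, 80:669--696, 2001.

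\bibitem{BN}
A.~Borkowski and N.~N\"usken.
The Fenchel game of underdamped Langevin dynamics: insights into accelerated
convergence. arXiv:2609.07812, 2026.

\bibitem{BR1}
N.~Bou-Rabee.
Persistence pays: square-root condition-number dependence for
Metropolis-adjusted kinetic Langevin Monte Carlo with a non-reversibly updated
accept/reject uniform. arXiv:2610.35781, 2026.

\bibitem{BR2}
N.~Bou-Rabee.
Breaking resonance: square-root acceleration for Metropolis-adjusted randomized
Hamiltonian Monte Carlo. arXiv:2611.32322, 2026.

\bibitem{CLW}
Y.~Cao, J.~Lu and L.~Wang.
On explicit $L^2$-convergence rate estimate for underdamped Langevin dynamics.
\emph{Arch. Ration. Mech. Anal.}, 247:90, 2023.

\bibitem{CD}
R.~Carmona and F.~Delarue.
\emph{Probabilistic Theory of Mean Field Games with Applications I}.
Springer, 2018.

\bibitem{CCT}
J.~A. Carrillo, Y.-P. Choi and O.~Tse.
Convergence to equilibrium in Wasserstein distance for damped Euler equations
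with interaction forces. \emph{Comm. Math. Phys.}, 365:329--361, 2019.

\bibitem{Davies}
E.~B. Davies.
Heat kernel bounds, conservation of probability and the Feller property.
\emph{J. Anal. Math.}, 58:99--119, 1992.

\bibitem{DLR}
M.~H. Duong, V.~Laschos and M.~Renger.
Wasserstein gradient flows from large deviations of many-particle limits.
\emph{ESAIM Control Optim. Calc. Var.}, 19:1166--1188, 2013.

\bibitem{EMR}
M.~Erbar, J.~Maas and M.~Renger.
From large deviations to Wasserstein gradient flows in multiple dimensions.
\emph{Electron. Commun. Probab.}, 20, 2015. arXiv:1505.05712.

\bibitem{Evans}
L.~C. Evans.
\emph{Partial Differential Equations}. Second edition, AMS, 2010.

\bibitem{GLR}
I.~Gentil, C.~L\'eonard and L.~Ripani.
About the analogy between optimal transport and minimal entropy.
\emph{Ann. Fac. Sci. Toulouse Math.}, 26, 2017. arXiv:1510.08230.

\bibitem{Grigoryan}
A.~Grigor'yan.
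Integral maximum principle and its applications.
\emph{Proc. Roy. Soc. Edinburgh Sect. A}, 124:353--362, 1994.

\bibitem{LiLu1}
B.~Li and J.~Lu.
Space-time log-Sobolev inequality and hypocoercive hypercontractivity for
underdamped Langevin dynamics. arXiv:2605.25083, 2026.

\bibitem{LiLu2}
B.~Li and J.~Lu.
Space-time HWI inequalities and the Wasserstein current for kinetic equations.
arXiv:2611.04831, 2026.

\bibitem{Lu}
J.~Lu.
A sharp hypocoercive entropy decay estimate for underdamped Langevin dynamics.
arXiv:2605.01933, 2026.

\bibitem{M}
P.~Monmarch\'e.
Nesterov acceleration for the Wasserstein minimization of displacement-convex
free energies. arXiv:2605.13186, 2026.

\bibitem{MW}
P.~Monmarch\'e and L.~Wang.
On the entropic convergence for piecewise deterministic samplers: speedup and
obstruction. arXiv:2606.26086, 2026.

\bibitem{Nesterov}
Y.~Nesterov.
A method for solving the convex programming problem with convergence rate
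$O(1/k^2)$. \emph{Dokl. Akad. Nauk SSSR}, 269:543--547, 1983.

\bibitem{Polyak}
B.~T. Polyak.
Some methods of speeding up the convergence of iteration methods.
\emph{USSR Comput. Math. Math. Phys.}, 4(5):1--17, 1964.

\bibitem{Villani}
C.~Villani.
\emph{Topics in Optimal Transportation}. AMS, 2003.

\end{thebibliography}

\end{document}
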